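\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\SL}{\operatorname{SL}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\begin{document}

\title{Towards square-root cancellation for the number of directions determined by $[n]\times[n]$ in $\F_p^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

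\begin{abstract}
Martin, White, and Yip counted the directions determined by $[n]\times[n]\subset\F_p^2$ with an error of $p^{3/4+o(1)}$, and conjectured that the error is $\sqrt p$ up to logarithmic factors. We reduce the error to $O(p^{21/32+\eps})$ for every prime $p$ and every $n$, and we prove the conjecture for almost all primes, simultaneously for all $n$. Under the Ramanujan--Petersson conjecture our exponent becomes $7/12$, and the conjectured bound holds for every prime in mean square over $n$. The method is to express the error term through Fourier coefficients of theta functions, whose norms we estimate by the geometry of numbers.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The error term in the count of directions}

Let $p$ be a prime. Two distinct points $(x,y)$ and $(x',y')$ of $\F_p^2$ determine the \emph{direction} $(y-y')/(x-x')\in\F_p\cup\{\infty\}$. A set of more than $p$ points determines all $p+1$ directions. Sz\H{o}nyi~\cite{Sz}, extending work of R\'edei, showed that $k\le p$ points not on a line determine at least $\frac{k+3}2$ directions. Di Benedetto, Solymosi, and White~\cite{DSW} raised this to $n^2-n+2$ for products $A\times A$ with $2\le |A|=n<\sqrt p$.

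When $A$ is an arithmetic progression, which we may take to be $[n]=\{1,\dots,n\}$, there is an asymptotic formula. Put $\Li_2(x)=-\int_0^x t^{-1}\log(1-t)\,dt$ and
\[
D(\lambda)=\begin{cases}
\frac{12}{\pi^2}\lambda^2, & 0\le\lambda\le\frac1{\sqrt2},\\
\frac6{\pi^2}\big(2\Li_2(\lambda^2)+\log^2(\lambda^2)-2(1-\lambda^2)\log(\lambda^{-2}-1)+2(1-\lambda^2)\big)-1, & \frac1{\sqrt2}<\lambda<1,\\
1, & \lambda\ge1.
\end{cases}
\]
For $n\in[p]$, define $E(p,n)$ by
\[
\#\{\text{directions determined by }[n]^2\subset\F_p^2\}=D\Big(\frac n{\sqrt p}\Big)p+E(p,n).
\]
The following is \cite[Theorem 1.3]{MWY}.

\begin{theorem}[Martin/White/Yip]\label{old}
We have $E(p,n)\ll p^{3/4}(\log p)^{2^{3/2}+1}$.
\end{theorem}

Its authors conjectured that the correct bound is $\sqrt p$ times a power of $\log p$. This is elementary outside the range $\sqrt{p/2}<n<\sqrt p$. Inside that range, the exponent $\frac34$ comes from Weil's bound for Kloosterman sums. To our knowledge it has been lowered only when $n$ is very close to an endpoint; we describe that work in Section~\ref{solutions}.

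Throughout, $\theta\in[0,\frac7{64}]$ is a number such that $|\lambda_f(p)|\le2p^\theta$ for all primes $p$ and all Hecke--Maass cusp forms $f$ for $\SL_2(\Z)$, where $\lambda_f(p)$ is the normalized Hecke eigenvalue. Kim and Sarnak~\cite[Appendix 2]{Kim} proved that $\theta=\frac7{64}$ is allowed, and the Ramanujan--Petersson conjecture asserts that $\theta=0$ is allowed. Our main result saves a power of $p$ in Theorem~\ref{old}.

\begin{theorem}\label{main}
Let $\eps>0$. For every prime $p$ and every $n\in[p]$,
\[
E(p,n)\ll_\eps p^{\frac7{12}+\frac{2\theta}3+\eps}.
\]
In particular, $E(p,n)\ll_\eps p^{21/32+\eps}$ unconditionally.
\end{theorem}

Our second result, also unconditional, establishes the conjecture of~\cite{MWY} for a set of primes of relative density~$1$.

\begin{theorem}\label{almostall}
For $P\ge2$,
\[
\sum_{p\le P}\max_{n\in[p]}E(p,n)^2\ll P^2(\log P)^{10}.
\]
Consequently, all but $O(P/\log^2P)$ primes $p\le P$ satisfy $|E(p,n)|\le\sqrt p\,(\log p)^6$ for every $n\in[p]$.
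\end{theorem}

We can also keep $p$ fixed and average over $n$.

\begin{theorem}\label{meansquare}
For every prime $p$,
\[
\bigg(\frac1{\sqrt p}\sum_{n<\sqrt p}E(p,n)^2\bigg)^{1/2}\ll p^{\frac12+\theta}(\log p)^5.
\]
\end{theorem}

Theorem~\ref{almostall} is sharp apart from the logarithms, and so is Theorem~\ref{meansquare} if $\theta=0$. Indeed, when $n$ is even and $n+1<\sqrt{p/2}$, passing from $n$ to $n+1$ creates at most $4\phi(n)\le2n$ directions, while the main term grows by more than $2.4n$. Hence $\sum_{n<\sqrt p}E(p,n)^2\gg p^{3/2}$.

We do not prove the conjecture for every pair $(p,n)$. The error term contains sharply truncated sums of Kloosterman sums, and our exponent $\frac7{12}$ corresponds to taking $x=\sqrt p$ in Kuznetsov's estimate $\sum_{q\le x}S(1,1;q)\ll x^{7/6+\eps}$ from~\cite{Kuz}. As far as we know, that exponent has not been improved; see~\cite{ST} for a discussion.

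Theorem~\ref{main} carries over to the applications of Theorem~\ref{old}. For example, it sharpens the quantitative Thue--Vinogradov lemma of \cite[Corollary 1.5]{MWY}.

\begin{cor}\label{thue}
For $n<\sqrt p$, the congruence $ax\equiv\pm y\pmod p$ is solvable with $x,y\in[n]$ for exactly $D(n/\sqrt p)p+O_\eps(p^{21/32+\eps})$ elements $a\in\F_p^*$.
\end{cor}

\subsection{The equation $ad+bc=p$}\label{solutions}

As in~\cite{MWY}, let $N(p,n)$ count the quadruples $(a,b,c,d)\in[n]^4$ with $ad+bc=p$. Theorem~\ref{main} is equivalent to the following statement.

\begin{theorem}\label{mainN}
If $n=\lambda\sqrt p$ is an integer with $\frac1{\sqrt2}<\lambda<1$, then
\[
N(p,n)=\Big(\frac{12}{\pi^2}\lambda^2-D(\lambda)\Big)p+O_\eps\big(p^{\frac7{12}+\frac{2\theta}3+\eps}\big).
\]
\end{theorem}

The more general problem of counting solutions of $ad-bc=h$ in $[-n,n]^4$ has received much recent attention. For $1\le h\le n$, an error of $O(n^{1+\eps})$ was obtained by Chapman and Mudgal~\cite{CM1} and by Dhanda, Haynes, and Prasala~\cite{DHP}; the latter paper also treats $h=p$ with $n=\lfloor\sqrt p\rfloor$. Chapman and Mudgal~\cite{CM2} later obtained $O(n^{3/2+\eps})$ for all $h\ge1$, which has the same exponent as Theorem~\ref{old}, and $O(n^{1+\eps}+n^\eps|h-n^2|)$ for $h$ near $n^2$. In this notation, Theorem~\ref{mainN} gives $O(n^{21/16+\eps})$ for all primes $h\in(n^2,2n^2)$. Ganguly and Guria~\cite{GG} applied spectral methods to the sharp count when $h\ll n^{1/3}$, and they record the error $O(h^\theta n^{1+\eps})$ for a count with fixed smooth weights.

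The difficulty therefore lies in the boundary of the box. We split the box into smooth pieces according to the distance from each face. Consider a piece on which $|a|$ and $|d|$ are at distances about $n/T$ and $n/U$ from $n$, where $T\ge U$. Apart from a term $p^{1/2+\eps}$, we prove the two bounds
\[
p^{3/4+\eps}\,\frac{U^{1/2}}T\qquad\text{and}\qquad p^{1/2+\theta+\eps}\Big(\frac T{U^{1/2}}\Big)^{1/2}
\]
for its error term. The first comes from Weil's bound, and the loss $U^{1/2}$ reflects the curvature of the hyperbola $bc=p-n^2$. The main new point is the second bound, whose saving $U^{-1/4}$ exactly offsets this loss. To prove it, we write the error as the $p$th Fourier coefficient of a theta function on the space of lattices. A Hecke operator bounds this coefficient in terms of $L^2$ norms, and we estimate the norms by counting pairs of lattice points in rectangles.

Several of the ideas come from earlier work. The reduction to $N(p,n)$ and the evaluation of the main term are from~\cite{MWY}. Balancing Weil's bound against a spectral bound goes back to Kuznetsov~\cite{Kuz}, and Str\"ombergsson and Venkatesh~\cite{SV} used Hecke operators to study small solutions of linear congruences. Our use of Sobolev inequalities in place of a trace formula is in the spirit of Venkatesh~\cite{Ven} and Blomer and Harcos~\cite{BH}. Estimating the norm of a theta function by lattice point counting is the strategy of Khayutin and Steiner~\cite{KS} and of Khayutin, Nelson, and Steiner~\cite{KNS} in the sup-norm problem.

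\section{Reduction to smooth weights}\label{reduction}

In this section we rewrite $E(p,n)$ in terms of $O(\log^4p)$ smoothly weighted counts. We write $e(x)=e^{2\pi ix}$ and $\hat f(y)=\int f(x)e(-xy)\,dx$, and $\tau$, $\phi$, $\mu$ denote the divisor, Euler, and M\"obius functions. Implied constants may depend on $\eps$, on orders of differentiation, and on the implied constants in hypotheses. We may assume that $p$ is large.

We begin by quoting \cite[Lemma 2.4]{MWY}.

\begin{lemma}[Martin/White/Yip]\label{connect}
For $2\le n<\sqrt p$, the set $[n]^2\subset\F_p^2$ determines $\frac{12}{\pi^2}n^2-N(p,n-1)+O(n\log n)$ directions.
\end{lemma}

It follows that $E(p,n)\ll\sqrt p\log p$ for $n\le\sqrt{p/2}$, since $N(p,n-1)=0$ there. Also $E(p,n)=1$ for $n>\sqrt p$. So only $\sqrt{p/2}<n<\sqrt p$ needs attention. We note too that $D$ is Lipschitz, because the derivative of $D(\sqrt x)$ on $(\frac12,1)$ is the bounded function $\frac{12}{\pi^2}(x^{-1}-1)\big(1-\log(x^{-1}-1)\big)$.

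\begin{proof}[Deduction of Theorem~\ref{mainN} and Corollary~\ref{thue} from Theorem~\ref{main}]
If $a=n$ in a solution counted by $N(p,n)$, then $bc\equiv p\pmod n$, so $b$ determines $c$ and $d$. By symmetry $N(p,n)-N(p,n-1)\le4n$, and Lemma~\ref{connect} gives Theorem~\ref{mainN}. The elements counted in Corollary~\ref{thue} are the directions determined by $[n+1]^2$ other than $0$ and $\infty$, so the corollary follows from the Lipschitz property.
\end{proof}

For $x=(a,b,c,d)$ put $Q(x)=ad+bc$. For a compactly supported function $\Phi$ on $\R^4$, an integer $h$, and $X>0$, put
\[
R_\Phi(h,X)=\sum_{\substack{x\in\Z^4\\Q(x)=h}}\Phi(x/X).
\]

\begin{defn}
For $T\ge1$, a \emph{$T$-bump} is a smooth function $f$ on $\R$, supported where $\frac1{4T}\le1-|x|\le\frac1T$, with $f^{(k)}\ll T^k$ for every $k\ge0$. A \emph{weight of type} $\bT=(T_1,T_2,T_3,T_4)$ is a function $f_1(a)f_2(b)f_3(c)f_4(d)$ in which each $f_i$ is a $T_i$-bump. We call $\bT$ \emph{ordered} if $T_1\ge T_2\ge T_3$ and $T_1\ge T_4$.
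\end{defn}

The form $Q$ is invariant under the swaps $a\leftrightarrow d$, $b\leftrightarrow c$, and $(a,d)\leftrightarrow(b,c)$. Using these, we fix for each $\bT$ an ordered rearrangement $\bT^*$.

Fix a smooth nondecreasing function $\omega$ that equals $0$ on $(-\infty,\frac14]$ and $1$ on $[\frac12,\infty)$. Put $\chi_T(x)=\omega(T(1-|x|))$. Let $u_1=\chi_1$, and let $u_T=\chi_T-\chi_{T/2}$ for $T=2,4,8,\dots$. Each $u_T$ is an even $T$-bump, and we set
\[
\Phi_\bT(a,b,c,d)=u_{T_1}(a)u_{T_2}(b)u_{T_3}(c)u_{T_4}(d).
\]
Let $T_0$ be any power of $2$ in $[\sqrt p,4\sqrt p]$. Sums over $\bT$ run over the $O(\log^4p)$ quadruples of powers of $2$ in $[1,T_0]$, so that
\begin{equation}\label{partition}
\sum_\bT\Phi_\bT(a,b,c,d)=\chi_{T_0}(a)\chi_{T_0}(b)\chi_{T_0}(c)\chi_{T_0}(d).
\end{equation}

\begin{prop}\label{breakdown}
If $\sqrt{p/2}<n<\sqrt p$ and $n-\frac12\le X\le n$, then
\[
E(p,n)=\frac{12}{\pi^2}X^2-D\Big(\frac X{\sqrt p}\Big)p-\frac14\sum_\bT R_{\Phi_\bT}(p,X)+O(\sqrt p\log p).
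\]
\end{prop}

\begin{proof}
For an integer $a$, the value $\chi_{T_0}(a/X)$ is $0$ if $|a|\ge n$. It is $1$ if $|a|\le n-1$, since then $1-|a|/X\ge1/(2T_0)$. Thus $\sum_\bT R_{\Phi_\bT}(p,X)$ counts the solutions of $ad+bc=p$ with all variables in $[1-n,n-1]$. Both products are less than $p$, so both are positive, and this count equals $4N(p,n-1)$. Now apply Lemma~\ref{connect}; replacing $n$ by $X$ in the main terms costs $O(\sqrt p)$.
\end{proof}

In Section~\ref{secmain} we extract a main term from each $R_{\Phi_\bT}$, and in Section~\ref{sectheta} we bound what is left by norms of theta functions. Theorems~\ref{almostall} and~\ref{meansquare} are proved in Section~\ref{secaverage}, and Theorem~\ref{main} in Section~\ref{secpoint}.

\section{Main term estimation}\label{secmain}

The aim here is Proposition~\ref{errors}, in which the main terms of Proposition~\ref{breakdown} have cancelled. For bounded, compactly supported $\Phi$ and $(a,b)\ne(0,0)$, define
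\begin{equation}\label{jdef}
j_\Phi(a,b;t)=\frac1{|a|}\int\Phi\Big(a,b,c,\frac{t-bc}a\Big)\,dc=\frac1{|b|}\int\Phi\Big(a,b,\frac{t-ad}b,d\Big)\,dd,
\end{equation}
using whichever expression makes sense; the two agree when $ab\ne0$. Set $j_\Phi(0,0;t)=0$ and $J_\Phi(t)=\iint j_\Phi(a,b;t)\,da\,db$. Thus $J_\Phi(t)$ is the integral of $\Phi/|\nabla Q|$ over the hypersurface $Q=t$, and it is unchanged by the three swaps. Finally, for $h\ge1$ let
\begin{equation}\label{Delta}
\Delta_\Phi(h,X)=R_\Phi(h,X)-\sum_{\substack{(a,b)\in\Z^2\setminus\{0\}\\\gcd(a,b)\mid h}}\gcd(a,b)\,j_\Phi\Big(\frac aX,\frac bX;\frac h{X^2}\Big).
\end{equation}
This quantity depends only on the restriction of $\Phi$ to $Q=h/X^2$.

\begin{lemma}\label{mobius}
Let $\Phi=f_1(a)f_2(b)f_3(c)f_4(d)$, where each $f_i$ is supported in $[-1,1]$ and has total variation $O(1)$. For $2\le X<\sqrt p$ and $t=p/X^2$, we have $j_\Phi(a,b;t)\ll1$ and
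\[
R_\Phi(p,X)=\frac6{\pi^2}X^2J_\Phi(t)+\Delta_\Phi(p,X)+O(X\log X).
\]
\end{lemma}

\begin{proof}
Write $j(a,b)=j_\Phi(a,b;t)$. Since $t>1$, this function vanishes unless $|a|+|b|>1$, and so it is bounded.

We claim that $j$ has total variation $O(1)$ in $a$ for each fixed $b$. If $|b|\ge\frac12$, this follows from the second formula in~\eqref{jdef}, because $(t-ad)/b$ is monotone in $a$. If $|b|<\frac12$, then $j$ vanishes for $|a|\le\frac12$, and we use the first formula on each of the intervals $[\frac12,1]$ and $[-1,-\frac12]$. The same holds with $a$ and $b$ interchanged.

Comparing sums with integrals one variable at a time, we find for $g\le X$ that
\[
\sum_{a,b\in g\Z}j(a/X,b/X)=(X/g)^2J_\Phi(t)+O(X/g);
\]
for $g>X$ the sum is zero. As $X<p$, only coprime pairs contribute to~\eqref{Delta} when $h=p$. Multiplying by $\mu(g)$ and summing over $g\le X$ gives the result.
\end{proof}

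\begin{lemma}\label{box}
Let $\Pi$ be the indicator function of $[-1,1]^4$. For $0<X<\sqrt p$,
\[
\frac6{\pi^2}X^2J_\Pi\Big(\frac p{X^2}\Big)=4\bigg(\frac{12}{\pi^2}X^2-D\Big(\frac X{\sqrt p}\Big)p\bigg).
\]
\end{lemma}

\begin{proof}
Put $t=p/X^2$. For $0<a,b\le1$ we have $j_\Pi(\pm a,\pm b;t)=\max\{0,a+b-t\}/(ab)$. Both sides of the identity vanish when $t\ge2$. When $1<t<2$, by \cite[Lemma 3.2]{MWY} the integrals of $\frac1a+\frac1b$ and $\frac1{ab}$ over the triangle $\{a,b\le1,\ a+b\ge t\}$ are respectively
\[
2\big(2-t+(t-1)\log(t-1)\big)\qquad\text{and}\qquad2\Li_2(1/t)+\log^2t-\frac{\pi^2}6.
\]
Subtract $t$ times the second from the first, and substitute $t=\lambda^{-2}$.
\end{proof}

\begin{prop}\label{errors}
If $\sqrt{p/2}<n<\sqrt p$ and $n-\frac12\le X\le n$, then
\[
E(p,n)=-\frac14\sum_\bT\Delta_{\Phi_{\bT^*}}(p,X)+O(\sqrt p\log^5p).
\]
\end{prop}

\begin{proof}
Put $t=p/X^2$. The function~\eqref{partition} differs from $\Pi$ only where some coordinate has absolute value in $[1-1/T_0,1]$. By symmetry and the bound $j_\Pi\ll1$, we get $\sum_\bT J_{\Phi_\bT}(t)=J_\Pi(t)+O(1/T_0)$. Neither $R_{\Phi_\bT}$ nor $J_{\Phi_\bT}$ changes when $\bT$ is replaced by $\bT^*$. Now apply Lemma~\ref{mobius} to each $\Phi_{\bT^*}$ in Proposition~\ref{breakdown}, and use Lemma~\ref{box}.
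\end{proof}

\section{Theta functions on the space of lattices}\label{sectheta}

This section leads to Proposition~\ref{transfer}, which bounds $\Delta_\Phi$ in three different senses by norms that do not involve $p$.

Let $\cL\cong\SL_2(\Z)\backslash\SL_2(\R)$ be the space of lattices of covolume $1$ in $\R^2$, with its invariant probability measure. We write $\EE$ for the integral over $\cL$ and $\|F\|^2=\EE|F|^2$. For $v=(a,y)$ and $w=(b,z)$, put $v\wedge w=az-by$. Given $u\ne0$, choose $u^*$ with $|u\wedge u^*|=1$. The lattices in which $u$ is a primitive vector are
\[
\Lambda_{u,\xi}=\Z u+\Z(u^*+\xi u),\qquad\xi\in\R/\Z.
\]
The unfolding that underlies Siegel's mean value theorem~\cite{Sie} states that, for measurable $f\ge0$,
\begin{equation}\label{unfold1}
\EE\sum_{u\in\Lambda\text{ primitive}}f(u,\Lambda)=\frac6{\pi^2}\int_{\R^2}\int_0^1f(u,\Lambda_{u,\xi})\,d\xi\,du.
\end{equation}
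Writing each nonzero vector as $gu$ with $g\ge1$ and $u$ primitive, we deduce
\begin{equation}\label{unfold2}
\EE\sum_{v\in\Lambda\setminus\{0\}}f(v,\Lambda)=\frac6{\pi^2}\sum_{g\ge1}\frac1{g^2}\int_{\R^2}\int_0^1f(v,\Lambda_{v/g,\xi})\,d\xi\,dv.
\end{equation}
In particular, the mean number of nonzero lattice points in a set $S$ is its area $|S|$.

The Hecke operator is $\cH_pF(\Lambda)=p^{-1/2}\sum_{\Lambda'}F(p^{-1/2}\Lambda')$, where $\Lambda'$ runs over the sublattices of $\Lambda$ of index $p$. Our only input from automorphic forms is the standard estimate
\begin{equation}\label{hecke}
\|\cH_pF\|\le2p^\theta\|F\|\qquad\text{for all }F\in L^2(\cL)\text{ with }\EE F=0
\end{equation}
(see~\cite{COU}). It holds because the orthogonal complement of the constants decomposes into Maass cusp forms, holomorphic and antiholomorphic cusp forms, and unitary Eisenstein series. The eigenvalues of $\cH_p$ are bounded by $2p^\theta$ on the first, by $2$ on the second~\cite{Del}, and by $2$ on the third.

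\begin{defn}
For $\Phi\in C_c^\infty(\R^4)$, $v=(a,y)$, and $w=(b,z)$, let
\[
\tilde\Phi(v,w)=\iint\Phi(a,b,c,d)e(-dy-cz)\,dc\,dd,\qquad
\Theta_\Phi(\Lambda)=\sum_{\substack{v,w\in\Lambda\\v\wedge w\ne0}}\tilde\Phi(v,w).
\]
Put $\Box\Phi=\frac1{2\pi i}(\partial_a\partial_d+\partial_b\partial_c)\Phi$ and $\dot\Phi=(a\partial_a+b\partial_b+c\partial_c+d\partial_d)\Phi$. For $K\ge1$, put
\[
\cS_K(\Phi)=K\|\Theta_\Phi\|^2+K^{-1}\|\Theta_{\Box\Phi}\|^2.
\]
\end{defn}

Since $\tilde\Phi$ is a Schwartz function, the series $\Theta_\Phi$ may be differentiated term by term. For $\alpha\in\R/\Z$ and $X>0$, consider the lattice
\[
\Lambda(\alpha,X)=\big\{(a/X,\,X(r-a\alpha))\colon a,r\in\Z\big\},
\]
and let $\Lambda(\alpha,X,\sigma)$ be its image under the shear $(x,y)\mapsto(x+\sigma y,y)$. For a function $F$ on $\cL$, write
\[
F_h(X,\sigma)=\int_0^1F(\Lambda(\alpha,X,\sigma))e(-h\alpha)\,d\alpha.
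\]

\begin{lemma}\label{coefficient}
For $h\ge1$ we have $\Delta_\Phi(h,X)=X^2(\Theta_\Phi)_h(X,0)$. Moreover,
\[
\partial_\sigma(\Theta_\Phi)_h=(\Theta_{\Box\Phi})_h\qquad\text{and}\qquad X\partial_X\Delta_\Phi(h,X)=-\Delta_{\dot\Phi}(h,X).
\]
\end{lemma}

\begin{proof}
Poisson summation in $c$ and $d$ gives
\[
\sum_{h\in\Z}R_\Phi(h,X)e(h\alpha)=X^2\sum_{a,b,r,s\in\Z}\tilde\Phi(v,w),
\]
where $v=(a/X,X(r-a\alpha))$ and $w=(b/X,X(s-b\alpha))$. The terms with $v\wedge w=as-br\ne0$ make up $X^2\Theta_\Phi(\Lambda(\alpha,X))$. The terms with $a=b=0$ do not depend on $\alpha$.

Now fix $(a,b)\ne(0,0)$, and put $g=\gcd(a,b)$ and $j(t)=j_\Phi(a/X,b/X;t)$. The condition $as=br$ means that $(r,s)=k(a,b)/g$ with $k\in\Z$. By Poisson summation again, these terms contribute
\[
X^2\sum_{k\in\Z}\hat\jmath\big(X^2(k/g-\alpha)\big)=g\sum_{h\in g\Z}j(h/X^2)e(h\alpha).
\]
Comparing coefficients of $e(h\alpha)$ proves the first identity.

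The shear preserves $v\wedge w$ and acts infinitesimally on $\tilde\Phi$ by $y\partial_a+z\partial_b$. Since $(y\partial_a+z\partial_b)\tilde\Phi=\widetilde{\Box\Phi}$, the second identity follows. For the third, a change of variable in~\eqref{jdef} shows that $\Delta_\Phi(h,X)=\Delta_{\Phi(\cdot/X)}(h,1)$, and we differentiate in $X$.
\end{proof}

\begin{lemma}\label{thicken}
Let $F\in L^2(\cL)$ be continuous, and let $Z>0$. Then
\begin{align}
\sum_{h\in\Z}\int_0^Z\int_0^{Z^{-2}}|F_h(X,\sigma)|^2X\,d\sigma\,dX&\ll\|F\|^2,\label{thick1}\\
\int_0^{\sqrt p}\int_0^1|F_p(X,\sigma)|^2X\,d\sigma\,dX&\ll p^{2\theta}\|F\|^2.\label{thick2}
\end{align}
\end{lemma}

\begin{proof}
The lattices $\Lambda(\alpha,X,\sigma)$ with $\alpha\in\R/\Z$ are exactly those having $u=(\sigma X,X)$ as a primitive vector. We may take $\xi=-\alpha$, and $du=X\,d\sigma\,dX$. Any two vectors $u,u'$ in the triangle $\{0<X\le Z,\ 0\le\sigma<Z^{-2}\}$ satisfy $|u\wedge u'|<1$, so a lattice has at most one primitive vector there. Thus~\eqref{thick1} follows from~\eqref{unfold1} and Parseval's identity.

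For~\eqref{thick2} we may assume $\EE F=0$, since subtracting the mean leaves $F_p$ unchanged and does not increase $\|F\|$. The rescaled sublattices of index $p$ in $\Lambda(\alpha,Y,\sigma)$ are
\[
\Lambda\Big(\frac{\alpha+k}p,Y\sqrt p,\sigma\Big)\quad(0\le k<p)\qquad\text{and}\qquad\Lambda\Big(p\alpha,\frac Y{\sqrt p},\sigma\Big).
\]
The last one has period $1/p$ in $\alpha$. Hence $(\cH_pF)_1(Y,\sigma)=\sqrt p\,F_p(Y\sqrt p,\sigma)$. Apply~\eqref{thick1} to $\cH_pF$ with $Z=1$, keep only the term $h=1$, and use~\eqref{hecke}.
\end{proof}

\begin{prop}\label{transfer}
Let $\Phi\in C_c^\infty(\R^4)$ and $K,T\ge1$, and put $\cS=\cS_K(\Phi)+\cS_K(\dot\Phi/T)$.
\begin{enumerate}[\rm(a)]
\item We have $\int_0^{\sqrt p}|\Delta_\Phi(p,X)|^2X^{-3}\,dX\ll p^{2\theta}\cS_K(\Phi)$.
\item If $0<X\le\sqrt p$, then $|\Delta_\Phi(p,X)|^2\ll p^{1+2\theta}T\cS$.
\item If $K\le8Z^2$, then $\sum_{h\ge1}\max_{Z/2\le X\le Z}|\Delta_\Phi(h,X)|^2\ll Z^4TK^{-1}\cS$.
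\end{enumerate}
\end{prop}

\begin{proof}
We may assume that the right-hand sides are finite. We use the inequality
\begin{equation}\label{sobolev}
\max_I|f|^2\le\frac2\delta\int_I|f|^2+2\delta\int_I|f'|^2,
\end{equation}
valid for smooth $f$ on an interval $I$ of length $\delta$. Apply it to $\sigma\mapsto(\Theta_\Phi)_p(X,\sigma)$ on $[0,1/K]$ and integrate against $X\,dX$. Lemma~\ref{coefficient} and~\eqref{thick2} then give~(a). The same argument on $[0,Z^{-2}]$, with~\eqref{thick1}, gives
\begin{equation}\label{allh}
\sum_{h\ge1}\int_0^Z|\Delta_\Phi(h,X)|^2\frac{dX}{X^3}\ll Z^2\|\Theta_\Phi\|^2+Z^{-2}\|\Theta_{\Box\Phi}\|^2\ll\frac{Z^2}K\cS_K(\Phi)
\end{equation}
when $K\le8Z^2$.

Next apply~\eqref{sobolev} in the variable $\log X$, with $\delta=(\log2)/T$. By Lemma~\ref{coefficient}, for any $Z>0$,
\[
\max_{Z/2\le X\le Z}|\Delta_\Phi(h,X)|^2\ll TZ^2\int_{Z/2}^Z\big(|\Delta_\Phi(h,X)|^2+|\Delta_{\dot\Phi/T}(h,X)|^2\big)\frac{dX}{X^3}.
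\]
Combining this with~(a) gives~(b), and combining it with~\eqref{allh} gives~(c).
\end{proof}

\section{Error term estimation on average}\label{secaverage}

We now bound $\|\Theta_\Phi\|$ for product weights, which will yield Theorems~\ref{almostall} and~\ref{meansquare}. Rectangles are closed, with sides parallel to the axes. For $S,C\subset\R^2$ and $\Lambda\in\cL$, let
\[
\nu(S,C)=\#\big\{(v,w)\in(\Lambda\cap S)\times(\Lambda\cap C)\colon v\wedge w\ne0\big\}.
\]
We need two standard facts from the geometry of numbers.

\begin{lemma}\label{pairs}
If $S$ is measurable and $C$ is a rectangle centered at the origin, then $\EE\,\nu(S,C)\le|S||C|$.
\end{lemma}

\begin{proof}
Fix $u\ne0$. The points of $\Lambda_{u,\xi}$ not parallel to $u$ are $mu^*+(k+m\xi)u$ with $m\ne0$ and $k\in\Z$. On average over $\xi$, the number of them in $C$ is $\sum_{m\ne0}\ell(m)$, where $\ell(m)$ is the measure of $\{s\in\R\colon mu^*+su\in C\}$. As $C$ is convex and symmetric, $\ell$ is even and nonincreasing on $[0,\infty)$. Thus $\sum_{m\ne0}\ell(m)\le\int\ell=|C|$, and~\eqref{unfold2} completes the proof.
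\end{proof}

\begin{lemma}\label{pick}
Suppose that a rectangle $S$ contains $V>2|S|+2$ nonzero points of $\Lambda\in\cL$. Then $\Lambda\cap S$ is an arithmetic progression whose difference is a primitive vector in $\frac2V(S-S)$.
\end{lemma}

\begin{proof}
If the points were not collinear, then by Pick's theorem their convex hull would have area at least $\frac V2-1>|S|$. So they are consecutive lattice points on a line, and their difference lies in $\frac1{V-1}(S-S)$.
\end{proof}

The next lemma would fail if parallel pairs were counted. This is why they were omitted from $\Theta_\Phi$.

\begin{lemma}\label{second}
Let $T,L,M\ge1$, put $A=L/T$, and let $I\subset[-1,1]$ be an interval of length $1/T$. For $S=I\times[-L,L]$ and $C=[-1,1]\times[-M,M]$,
\[
\EE\,\nu(S,C)^2\ll M^2(A+A^2)\log^2(2LM).
\]
\end{lemma}

\begin{proof}
Write $\nu=\nu(S,C)$, and consider only lattices with $\nu>0$. Let $V$ and $W$ be the numbers of nonzero lattice points in $S$ and $C$. The lattice points in $[-1,1]\times[-LM,LM]$ are not collinear, so $V,W\ll LM$ by Lemma~\ref{pick}. Let $V_1$ and $W_1$ be the powers of $2$ with $V_1\le V<2V_1$ and $W_1\le W<2W_1$. Each takes $O(\log 2LM)$ values.

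Call $V$ large if $V>8A+2$, and call $W$ large if $W>16M$. If $V$ is large, Lemma~\ref{pick} supplies a primitive vector $v_0\in S'=\frac2{V_1}(S-S)$, and $|S'|\ll A/V_1^2$. If $W$ is large, then all points of $\Lambda\cap C$ are multiples of a primitive vector $w_0\in C'=\frac4{W_1}C$, and $|C'|\ll M/W_1^2$. There are four cases.

If neither is large, then $\nu^2\ll M^2(A+1)V$. Since $\EE V=2A$, the contribution is $O(M^2(A+A^2))$.

If only $V$ is large, then $\nu^2\ll M^2V_1^2$. The probability that $S'$ contains a nonzero lattice point is at most $|S'|$, so each $V_1$ contributes $O(M^2A)$.

If only $W$ is large, then $\nu=WV'$, where $V'$ counts the points of $\Lambda\cap S$ not parallel to $w_0$. Hence $\nu^2\ll W_1^2(A+1)\nu(S,C')$. By Lemma~\ref{pairs}, each $W_1$ contributes $O(M(A+A^2))$.

Suppose that both are large, and write $w_0=(b,z)$. Then $|z|\le4M/W<\frac14$. As $\nu>0$, some $v\in\Lambda\cap S$ satisfies $1\le|v\wedge w_0|\le\frac14+L|b|$, and so $|b|\ge\frac3{4L}$. On the other hand, the first coordinate of $v_0$ has absolute value at most $\frac2{TV}<\frac1{4L}$. Thus $v_0\ne\pm w_0$, and these two primitive vectors are not parallel. It follows that $\nu^2\ll V_1^2W_1^2\,\nu(S',C')$. By Lemma~\ref{pairs}, each pair $(V_1,W_1)$ contributes $O(AM)$.
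\end{proof}

\begin{prop}\label{product}
Let $\Phi$ be a weight of ordered type $\bT$, and put $K=T_1T_4+T_2T_3$. Then
\[
\cS_K(\Phi)+\cS_K(\dot\Phi/T_1)\ll\log^2(2T_1).
\]
\end{prop}

\begin{proof}
We have $\tilde\Phi(v,w)=f_1(a)\hat f_4(y)f_2(b)\hat f_3(z)$, and integration by parts gives $\hat f_i(y)\ll T_i^{-1}(1+|y|/T_i)^{-3}$. With $I=[1-1/T_1,1]$, it follows that
\[
|\Theta_\Phi|\ll\frac1{T_3T_4}\sum_\pm\sum_{k,l\ge0}8^{-k-l}\,\nu\big(\pm I\times[-2^lT_4,2^lT_4],\ [-1,1]\times[-2^kT_3,2^kT_3]\big).
\]
Since $T_4\le T_1$, Lemma~\ref{second} shows that the last factor has norm
\[
\ll2^{k+l}T_3(T_4/T_1)^{1/2}\log(2^{k+l+1}T_3T_4).
\]
Therefore $\|\Theta_\Phi\|^2\ll(T_1T_4)^{-1}\log^2(2T_1)$. Interchanging $v$ and $w$, and using $T_3\le T_2$, gives the same bound with $T_2T_3$ in place of $T_1T_4$. Hence $\|\Theta_\Phi\|^2\ll K^{-1}\log^2(2T_1)$ for every weight of type $\bT$. Finally, both $\Box\Phi/K$ and $\dot\Phi/T_1$ are sums of at most four weights of type $\bT$.
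\end{proof}

\begin{proof}[Proof of Theorem~\ref{almostall}]
By dyadic summation it suffices to treat $P/2<p\le P$, and we need only consider $\sqrt{p/2}<n<\sqrt p$. Put $Z=\sqrt P$, and use the same power of two $T_0\in[Z,2Z)$ for all these primes. Proposition~\ref{errors} with $X=n$ and the Cauchy--Schwarz inequality give
\[
E(p,n)^2\ll(\log P)^4\sum_\bT\max_{Z/2\le X\le Z}|\Delta_{\Phi_{\bT^*}}(p,X)|^2+P(\log P)^{10}.
\]
For each ordered type, the number $K$ in Proposition~\ref{product} satisfies $T_1\le K\le8Z^2$. By that proposition and Proposition~\ref{transfer}(c), each maximum sums over $p$ to $O(P^2\log^2P)$. This proves the first assertion. The second follows from Chebyshev's inequality in each dyadic range.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{meansquare}]
Square the formula in Proposition~\ref{errors}, integrate over $X\in[n-\frac12,n]$, and sum over $n$. This gives
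\[
\sum_{n<\sqrt p}E(p,n)^2\ll(\log p)^4\sum_\bT\int_0^{\sqrt p}|\Delta_{\Phi_{\bT^*}}(p,X)|^2\,dX+p^{3/2}(\log p)^{10}.
\]
Each integral is $O(p^{3/2+2\theta}\log^2p)$ by Propositions~\ref{transfer}(a) and~\ref{product}.
\end{proof}

\section{Error term estimation for individual $p$ and $n$}\label{secpoint}

It remains to prove the two bounds announced in Section~\ref{solutions}; they are Propositions~\ref{weil} and~\ref{spectral}. Until the proof of Theorem~\ref{main}, we fix $X\in(\sqrt{p/2},\sqrt p)$ and an ordered quadruple $\bT$ of powers of $2$ with $2\le T_1\le4\sqrt p$. We abbreviate
\[
t=p/X^2,\qquad T=T_1,\qquad U=T_4,\qquad I=[1-1/T,1]\subset[\tfrac12,1].
\]
Let $\Omega$ be the set of $(a,b,c)\in I\times[-1,1]^2$ with $\frac1{4U}\le1-\frac{t-bc}a\le\frac1U$. For fixed $a$, this confines $bc$ to an interval of length at most $1/U$. That interval does not contain $0$, because $t>1$. In particular, each slice $\Omega_a=\{(b,c)\colon(a,b,c)\in\Omega\}$ satisfies
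\begin{equation}\label{area}
|\Omega_a|\le\int_{-1}^1\min\Big\{2,\frac1{U|c|}\Big\}\,dc\ll\frac{\log2U}U.
\end{equation}

\begin{defn}
A smooth function $G(a,b,c)$ is \emph{admissible} if it is supported in $\Omega$ and, for every multi-index $\kappa$, satisfies $\int|\partial_c\partial^\kappa G|\,dc\ll T^{|\kappa|}$ uniformly in $a$ and $b$.
\end{defn}

An admissible $G$ satisfies $\partial^\kappa G\ll T^{|\kappa|}$. Admissibility is preserved by $T^{-1}\partial_a$, $T^{-1}\partial_b$, $T^{-1}\partial_c$, and by multiplication by a coordinate. The example that matters is
\[
G_0(a,b,c)=u_T(a)u_{T_2}(b)u_{T_3}(c)u_U\Big(\frac{t-bc}a\Big)\qquad(a>0),
\]
extended by zero for $a\le0$. It is admissible by the product and chain rules: each $u_{T_i}^{(k)}$ has supremum and total variation $O(T^k)$, and $(t-bc)/a$ is monotone in $c$.

For admissible $G$ and $a\in I$, put
\[
\gamma_a(k,m)=\iint G(a,b,c)\,e\Big(-\frac{kb+mc}a\Big)\,db\,dc.
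\]
Periodize $G(a,\cdot,\cdot)$ modulo $a\Z^2$. Only $O(1)$ translates overlap at any point, so Parseval's identity gives
\begin{equation}\label{parseval}
\sum_{k,m\in\Z}|\gamma_a(k,m)|^2\ll\iint|G(a,b,c)|^2\,db\,dc.
\end{equation}

\begin{prop}\label{weil}
We have $\Delta_{\Phi_\bT}(p,X)\ll p^{1/2+\eps}+p^{3/4+\eps}U^{1/2}T^{-1}$.
\end{prop}

\begin{proof}
Take $G=G_0$. The symmetry $(a,d)\mapsto(-a,-d)$ lets us assume that the first variable is a positive integer $q$; write $a=q/X$. Since $p\nmid q$, Poisson summation in residue classes modulo $q$ gives
\[
R_{\Phi_\bT}(p,X)=2\sum_{q\in XI}\ \sum_{bc\equiv p\ (\mathrm{mod}\ q)}G_0\Big(a,\frac bX,\frac cX\Big)=2\sum_{q\in XI}\frac1{a^2}\sum_{k,m\in\Z}\gamma_a(k,m)S(k,mp;q),
\]
where $S(k,l;q)$ is the Kloosterman sum.

The terms with $k=m=0$ add up to $X\sum_q\frac{\phi(q)}q\psi(q/X)$, where $\psi(a)=2\gamma_a(0,0)/a$. The function $\psi$ has total variation $O(1)$ and integral $J_{\Phi_\bT}(t)$. Since $\sum_{q\le x}\phi(q)/q=\frac6{\pi^2}x+O(\log2x)$, partial summation evaluates these terms as $\frac6{\pi^2}X^2J_{\Phi_\bT}(t)+O(X\log X)$. By Lemma~\ref{mobius}, it remains to bound the terms with $(k,m)\ne(0,0)$.

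Put $K_2=\max\{T_2,U\}$ and $K_3=\max\{T_3,U\}$, and let $\beta$ be the area of the support of $G_0(a,\cdot,\cdot)$. We claim that
\[
K_2K_3\beta\ll U\log2U.
\]
If $T_2\le U$, then $K_2=K_3=U$, and this is~\eqref{area}. If $T_2>U$, then $|b|\ge\frac12$ and $b$ lies in a set of measure $O(1/K_2)$. For each such $b$, the variable $c$ lies in a set of measure $O(1/K_3)$, and the claim follows again.

Let $\varpi(k,m)=(1+k^2/K_2^2)(1+m^2/K_3^2)$. We have $\partial_b^i\partial_c^jG_0\ll K_2^iK_3^j$ for $i,j\in\{0,1\}$. Applying~\eqref{parseval} to these derivatives gives $\sum_{k,m}\varpi(k,m)|\gamma_a(k,m)|^2\ll\beta$. Furthermore,
\[
\sum_{(k,m)\ne(0,0)}\frac{\gcd(k,m,q)}{\varpi(k,m)}\le\sum_{g\mid q}g\bigg(\Big(1+\frac{\pi K_2}g\Big)\Big(1+\frac{\pi K_3}g\Big)-1\bigg)\ll\tau(q)K_2K_3.
\]
Weil's bound \cite[Corollary 11.12]{IK} gives $|S(k,mp;q)|\le\tau(q)\gcd(k,m,q)^{1/2}q^{1/2}$. By the Cauchy--Schwarz inequality, each $q$ therefore contributes $O(p^{1/4+\eps}U^{1/2})$. There are $O(\sqrt p/T)$ values of $q$.
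\end{proof}

For the second bound, we use the freedom to alter a weight away from the hypersurface $Q=t$. Call a function \emph{thin} if it has the form
\begin{equation}\label{thin}
\Psi(a,b,c,d)=G(a,b,c)\,\eta\big(T(ad+bc-t)\big),
\end{equation}
where $G$ is admissible and $\eta$ is smooth and supported in $[-1,1]$, with $\eta^{(k)}\ll1$ for each $k$. Thin functions belong to $C_c^\infty(\R^4)$. Put $G^\circ(a,b,\zeta)=\int G(a,b,c)e(-c\zeta)\,dc$. Integrating first in $d$ and then in $c$, we find for $v=(a,y)$ with $a\in I$ and $w=(b,z)$ that
\[
\tilde\Psi(v,w)=\frac1{aT}\,\hat\eta\Big(\frac y{aT}\Big)e\Big(-\frac{ty}a\Big)G^\circ\Big(a,b,\frac{v\wedge w}a\Big).
\]
Consequently
\begin{equation}\label{thetaB}
|\Theta_\Psi(\Lambda)|\ll\frac1T\sum_{\substack{v=(a,y)\in\Lambda\\a\in I}}\frac{|B(v,\Lambda)|}{(1+|y|/T)^2},\quad\text{where}\quad B(v,\Lambda)=\sum_{\substack{w=(b,z)\in\Lambda\\v\wedge w\ne0}}G^\circ\Big(a,b,\frac{v\wedge w}a\Big).
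\end{equation}
The next lemma shows that $B$ is essentially bounded, and that it is much smaller in mean square.

\begin{lemma}\label{Bbounds}
Let $G$ be admissible, and let $v=(a,y)$ with $a\in I$. For $g\ge1$, write $B_g(\xi)=B(v,\Lambda_{v/g,\xi})$. Then
\[
B_g(\xi)\ll\frac{\log2T}{1+g/T}\qquad\text{and}\qquad\sum_{g\ge1}\frac1{g^2}\int_0^1|B_g(\xi)|^2\,d\xi\ll\frac{T^\eps}U.
\]
\end{lemma}

\begin{proof}
Take $(v/g)^*=(0,g/a)$. The points of the lattice are $w=(0,mg/a)+(l+m\xi)v/g$ with $l,m\in\Z$, and $v\wedge w=mg$. Thus
\[
B_g(\xi)=\sum_{m\ne0}\sum_{l\in\Z}G^\circ\Big(a,\frac{(l+m\xi)a}g,\frac{mg}a\Big).
\]
For each $m$, only $O(g)$ values of $l$ contribute. Integration by parts gives $G^\circ(a,b,\zeta)\ll|\zeta|^{-1}(1+|\zeta|/T)^{-2}$. So $B_g(\xi)\ll\sum_{m\ge1}m^{-1}(1+mg/T)^{-2}$, which proves the first bound.

Poisson summation in $l$ gives
\begin{equation}\label{Bfourier}
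B_g(\xi)=\frac ga\bigg(r_g+\sum_{km\ne0}\gamma_a(gk,gm)e(km\xi)\bigg),\qquad r_g=\sum_{m\ne0}\gamma_a(0,gm).
\end{equation}
By Parseval's identity and the Cauchy--Schwarz inequality, the sum to be estimated is
\[
\ll\sum_{g\ge1}|r_g|^2+\sum_{g\ge1}\sum_{km\ne0}\tau(|km|)|\gamma_a(gk,gm)|^2\le\sum_{g\ge1}|r_g|^2+\sum_{km\ne0}\tau(|km|)^2|\gamma_a(k,m)|^2.
\]
In the last sum, the terms with $|k|+|m|\le T^2$ contribute $O(T^\eps/U)$, by the divisor bound, \eqref{parseval}, and~\eqref{area}. The others contribute $O(1/T)$, since $\gamma_a(k,m)\ll T^{10}(|k|+|m|)^{-10}$. Recall here that $U\le T$.

To treat $r_g$, let $\rho(c)=\int G(a,b,c)\,db$. This function is supported in $[-1,1]$, and the shape of $\Omega$ shows that $\rho(0)=0$ and $\rho(c)\ll1/(U|c|)$. By Poisson summation and~\eqref{area},
\[
r_g=\frac ag\sum_{l\in\Z}\rho\Big(\frac{la}g\Big)-\int\rho\ll\frac{\log(2gU)}U.
\]
We use this for $g\le U$. For $g>U$, we integrate~\eqref{Bfourier} over $\xi$ and apply the first bound of the lemma to get $r_g\ll g^{-1}\log2T$. Together these give $\sum_g|r_g|^2\ll U^{-1}\log^2(2T)$.
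\end{proof}

\begin{lemma}\label{thinnorm}
Every thin function $\Psi$ satisfies $\|\Theta_\Psi\|^2\ll T^{-2+\eps}U^{-1/2}$.
\end{lemma}

\begin{proof}
For $A\ge1$, let $S=I\times[-AT,AT]$, so that $|S|=2A$ and $0\notin S$. Put $H_A(\Lambda)=\sum_{v\in\Lambda\cap S}|B(v,\Lambda)|$. By~\eqref{thetaB}, we have $|\Theta_\Psi|\ll T^{-1}\sum_{A=1,2,4,\dots}A^{-2}H_A$. It is therefore enough to show that
\begin{equation}\label{Hgoal}
\EE H_A^2\ll A^2T^\eps U^{-1/2}.
\end{equation}
Let $V=\#(\Lambda\cap S)$ and $V_0=6AU^{1/2}$. By the Cauchy--Schwarz inequality, \eqref{unfold2}, and Lemma~\ref{Bbounds}, the lattices with $V\le V_0$ contribute at most
\[
V_0\,\EE\sum_{v\in\Lambda\cap S}|B(v,\Lambda)|^2\ll V_0|S|\frac{T^\eps}U\ll A^2T^\eps U^{-1/2}.
\]

Now suppose that $V_1<V\le2V_1$, where $V_1=2^kV_0$ with $k\ge0$. Since $V_0\ge2|S|+2$, Lemma~\ref{pick} shows that $\Lambda\cap S$ is a progression with primitive difference $v_0\in S'=\frac2{V_1}(S-S)$. Here $|S'|\ll A/V_1^2$.

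If the line containing this progression misses the origin, then none of its terms is parallel to $v_0$, so $\nu(S,S')\ge V_1$. By Lemma~\ref{pairs}, this happens with probability $O(A^2/V_1^3)$. Lemma~\ref{Bbounds} gives $H_A\ll V_1\log2T$, so these lattices contribute $O(A^2V_1^{-1}\log^22T)$.

If the line passes through the origin, then every $v\in\Lambda\cap S$ equals $\pm gv_0$ for some $g\ge1$. Comparing first coordinates shows that $g\ge TV_1/4$. Lemma~\ref{Bbounds} now gives $B(v,\Lambda)\ll V_1^{-1}\log2T$, and so $H_A\ll\log2T$. The probability of this case is at most $|S'|$, so it contributes $O(AV_1^{-2}\log^22T)$.

Summing both contributions over $k$ completes the proof of~\eqref{Hgoal}.
\end{proof}

\begin{prop}\label{spectral}
We have $\Delta_{\Phi_\bT}(p,X)\ll p^{1/2+\theta+\eps}T^{1/2}U^{-1/4}$.
\end{prop}

\begin{proof}
Let $\Psi$ be any thin function, written as in~\eqref{thin}. Put $s=T(Q-t)$ and $\dot G=(a\partial_a+b\partial_b+c\partial_c)G$. Direct differentiation gives
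\begin{align*}
\dot\Psi&=\dot G\,\eta(s)+2G\,(Tt+s)\eta'(s),\\
2\pi i\,\Box\Psi&=(\partial_b\partial_cG)\,\eta(s)+T(2G+\dot G)\,\eta'(s)+TG\,(Tt+s)\eta''(s).
\end{align*}
Hence $\dot\Psi/T$ and $\Box\Psi/T^2$ are sums of $O(1)$ thin functions. By Lemma~\ref{thinnorm},
\[
\cS_{T^2}(\Psi)+\cS_{T^2}(\dot\Psi/T)\ll T^\eps U^{-1/2}.
\]
Proposition~\ref{transfer}(b) now yields $|\Delta_\Psi(p,X)|^2\ll p^{1+2\theta}T^{1+\eps}U^{-1/2}$.

Choose $G=G_0$, and choose $\eta$ with $\eta(0)=1$. On the hypersurface $Q=t$, the function $\Psi$ equals $\Phi_\bT$ where $a>0$ and vanishes elsewhere. The symmetry $(a,d)\mapsto(-a,-d)$ then gives $\Delta_{\Phi_\bT}(p,X)=2\Delta_\Psi(p,X)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume that $\sqrt{p/2}<n<\sqrt p$. By Proposition~\ref{errors} with $X=n$, it suffices to show that $\Delta_{\Phi_\bT}(p,n)\ll p^{7/12+2\theta/3+\eps}$ for each ordered $\bT$.

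If $T_1=1$, then Propositions~\ref{transfer}(b) and~\ref{product} give the bound $O(p^{1/2+\theta})$, which is enough because $\theta<\frac14$. If $T_1\ge2$, put $Y=T_1T_4^{-1/2}$. By Propositions~\ref{weil} and~\ref{spectral},
\[
\Delta_{\Phi_\bT}(p,n)\ll p^{1/2+\eps}+p^\eps\min\big\{p^{3/4}Y^{-1},\ p^{1/2+\theta}Y^{1/2}\big\}.
\]
The minimum is at most $(p^{3/4}Y^{-1})^{1/3}(p^{1/2+\theta}Y^{1/2})^{2/3}=p^{7/12+2\theta/3}$. For $\theta=\frac7{64}$, this exponent equals $\frac{21}{32}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BH} V. Blomer and G. Harcos, \emph{The spectral decomposition of shifted convolution sums}, Duke Math. J. \textbf{144} (2008), 321--339.

\bibitem{CM1} J. Chapman and A. Mudgal, \emph{Counting $2\times2$ integer matrices with a given determinant}, arXiv:2509.20259.

\bibitem{CM2} J. Chapman and A. Mudgal, \emph{Counting solutions to the quadratic determinant equation}, arXiv:2605.15434.

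\bibitem{COU} L. Clozel, H. Oh, and E. Ullmo, \emph{Hecke operators and equidistribution of Hecke points}, Invent. Math. \textbf{144} (2001), 327--351.

\bibitem{Del} P. Deligne, \emph{La conjecture de Weil. I}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{43} (1974), 273--307.

\bibitem{DHP} K. Dhanda, A. Haynes, and S. Prasala, \emph{Counting $2\times2$ matrices with fixed determinant and bounded coefficients}, arXiv:2509.16890.

\bibitem{DSW} D. Di Benedetto, J. Solymosi, and E. P. White, \emph{On the directions determined by a Cartesian product in an affine Galois plane}, Combinatorica \textbf{41} (2021), 755--763.

\bibitem{GG} S. Ganguly and R. Guria, \emph{Lattice points on determinant surfaces and the spectrum of the automorphic Laplacian}, arXiv:2410.04637.

\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic number theory}, Amer. Math. Soc. Colloq. Publ. 53, 2004.

\bibitem{KNS} I. Khayutin, P. D. Nelson, and R. S. Steiner, \emph{Theta functions, fourth moments of eigenforms, and the sup-norm problem II}, arXiv:2207.12351.

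\bibitem{KS} I. Khayutin and R. S. Steiner, \emph{Theta functions, fourth moments of eigenforms, and the sup-norm problem I}, arXiv:2009.07194.

\bibitem{Kim} H. H. Kim, \emph{Functoriality for the exterior square of $\mathrm{GL}_4$ and the symmetric fourth of $\mathrm{GL}_2$}, with Appendix 1 by D. Ramakrishnan and Appendix 2 by H. H. Kim and P. Sarnak, J. Amer. Math. Soc. \textbf{16} (2003), 139--183.

\bibitem{Kuz} N. V. Kuznetsov, \emph{The Petersson conjecture for cusp forms of weight zero and the Linnik conjecture. Sums of Kloosterman sums}, Mat. Sb. \textbf{111(153)} (1980), 334--383.

\bibitem{MWY} G. Martin, E. P. White, and C. H. Yip, \emph{Asymptotics for the number of directions determined by $[n]\times[n]$ in $\F_p^2$}, Mathematika \textbf{68} (2022), 511--534. Results are numbered as in arXiv:2107.01311.

\bibitem{ST} P. Sarnak and J. Tsimerman, \emph{On Linnik and Selberg's conjecture about sums of Kloosterman sums}, Algebra, arithmetic, and geometry, Vol.~II, Progr. Math. 270, Birkh\"auser, 2009, 619--635.

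\bibitem{Sie} C. L. Siegel, \emph{A mean value theorem in geometry of numbers}, Ann. of Math. \textbf{46} (1945), 340--347.

\bibitem{SV} A. Str\"ombergsson and A. Venkatesh, \emph{Small solutions to linear congruences and Hecke equidistribution}, Acta Arith. \textbf{118} (2005), 41--78.

\bibitem{Sz} T. Sz\H{o}nyi, \emph{Around R\'edei's theorem}, Discrete Math. \textbf{208/209} (1999), 557--575.

\bibitem{Ven} A. Venkatesh, \emph{Sparse equidistribution problems, period bounds and subconvexity}, Ann. of Math. \textbf{172} (2010), 989--1094.

\end{thebibliography}

\end{document}
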